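# Subsonic phase transition waves in FPU chains with anharmonic wells and a finite spinodal region

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct subsonic heteroclinic travelling waves in Fermi–Pasta–Ulam chains for an open set of double-well potentials. The wells may be weakly anharmonic and unequal. The spinodal interval may be as wide as one fifth of the distance between the wells. The result holds uniformly from half the sound speed up to the sonic limit. The waves connect nonlinear periodic wave trains, and one of them has a constant state ahead of the interface. We also answer a question of Herrmann, Matthies, Schwetlick and Zimmer on the uniformity of their persistence theorem.

## 1. Introduction and results

The strain profile of a travelling wave with speed $c$ in the chain $\ddot u_j=\Phi'(u_{j+1}-u_j)-\Phi'(u_j-u_{j-1})$ solves
$$c^2R''=\Delta\,\Phi'(R),\qquad \Delta F(x)=F(x+1)-2F(x)+F(x-1).\tag{1}$$
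For $c\in[\frac12,1)$, let $k\in(0,4)$ be the positive root of $2\sin(k/2)=ck$.

### Previous results

For the bi-quadratic potential, $\Phi'(r)=r-\operatorname{sgn}r$, Fourier methods give formulas for phase transition waves [8, 9]. Such a formula solves (1) only if it satisfies a sign condition. Schwetlick and Zimmer [6, 7] proved this condition for $c\in[c_0,1)$, with $c_0$ sufficiently close to $1$. Their waves are
$$Q=Q_0+\alpha(\cos kx-1)+\beta\sin kx,\tag{2}$$
where $Q_0(0)=0$, $Q_0$ has a limit at $+\infty$, and $(\alpha,\beta)$ lies in a neighbourhood of $0$. They satisfy
$$\|Q\|_\infty\le \frac{D_0}{1-c^2},\qquad \pm Q>r_0\ \text{ for }\pm x>x_0,\qquad Q'>d_0\ \text{ for }|x|<x_0,\tag{3}$$
with positive constants independent of $c$.

To my knowledge, the best existence theorem beyond this case is due to Herrmann, Matthies, Schwetlick and Zimmer [4]. They take $\Phi'(r)=r-g(r)$ with
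$$g\in C^1,\qquad g=\operatorname{sgn}\ \text{ outside }(-\delta,\delta),\qquad |g|\le C_\Psi,\qquad |g'|\le C_\Psi/\delta .\tag{4}$$
They prove that the waves (2) persist for $c_0<c<c_1<1$ and $\delta<\delta_0(c_1)$. Thus the wells must be exactly quadratic and of equal stiffness, and $\delta_0$ is not explicit. They leave open whether $\delta_0$ can be chosen independently of $c_1$.

Vainchtein [10] treated trilinear forces semi-numerically. For a different model, the Frenkel–Kontorova chain, Buffoni, Schwetlick and Zimmer [2] allow weakly anharmonic wells, assuming an even potential, a small spinodal region and $c$ near $1$.

### New results

We consider
$$\Phi'(r)=r-g(r)-f(r),$$
where $f$ is globally Lipschitz and

**(G)** $g$ is continuous and nondecreasing, and $g(r)=\operatorname{sgn}r$ for $|r|\ge\delta$.

Define the smallest sound speed in the wells by $c_s^2=\operatorname{ess\,inf}_{|r|>\delta}\Phi''$.

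A *transition wave* is a bounded solution $R$ of (1) such that, for some $\ell>0$, we have $R<-\delta$ on $(-\infty,0)$, $R$ increases strictly from $-\delta$ to $\delta$ on $[0,\ell]$, and $R>\delta$ on $(\ell,\infty)$. This fixes the translation. The wave is *causal* if it has a limit larger than $\delta$ at $+\infty$. Its *shape measure* is the probability measure $\nu_R=\frac12\,d(g\circ R)$ on $[0,\ell]$, so that $g(R)=\operatorname{sgn}*\nu_R$.

**Theorem A.** There are absolute constants $\varepsilon,\eta,C>0$ with the following property. Assume (G) and
$$\delta\le\tfrac15,\qquad \operatorname{Lip}f\le\varepsilon,\qquad \tfrac12\le c<\min\{1,c_s\}.$$

1. For all $\kappa\in[0,12]$ and $|\tau|\le\varepsilon$ there are a transition wave $R$ with $\ell<\frac14$ and periodic solutions $U_-<-\delta$ and $U_+>\delta$ of (1) such that
$$|R(x)-U_\pm(x)|\le Ce^{-\eta|x|}\qquad(\pm x\ge0).$$
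The function $U_-$ is not constant. The function $U_+$ attains its minimum at $m+\tau$, where $m=k^{-1}\arg\int e^{iky}d\nu_R(y)$, and $U_+''(m+\tau)=\kappa$.
2. For $\kappa=0$ the wave is causal. Different pairs $(\kappa,\tau)$ with $\kappa>0$ give different waves.
3. If $f=0$, there is exactly one causal transition wave. If $f\in C^1$ and $\operatorname{Lip}f'\le\varepsilon$, there is exactly one with $\ell\le\frac14$.

The number $\frac15$ cannot be replaced by any number larger than $\frac3{10}$ (Remark 7). The hypotheses can be read off directly from $\Phi$.

**Corollary.** Let $\Phi\in C^2$ and $r_1<r_2$. Suppose that $\Phi''\le1+\varepsilon$ everywhere, $\Phi''\ge1-\varepsilon$ outside $[r_1,r_2]$, and the mean of $\Phi''$ over $[r_1,r_2]$ is at most $-4$. Then parts 1 and 2 of Theorem A apply after an affine change of the strain variable.

*Proof.* Put $g'=(1-\Phi'')_+\mathbf 1_{[r_1,r_2]}$ and $f'=1-\Phi''-g'$. Then $|f'|\le\varepsilon$ and $2L:=\int g'\ge5(r_2-r_1)$. Centre the interval at $0$ and replace $\Phi(r)$ by $L^{-2}\Phi(Lr)$. ∎

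With strict margins, these conditions are stable under uniformly small changes of $\Phi''$. They hold, with $[r_1,r_2]=[-\frac16,\frac16]$ and small $\omega>0$, for the analytic potentials $\frac12r^2-\sqrt{r^2+\omega^2}$ and $\frac12r^2-\omega\log\cosh(r/\omega)$. No analytic potential satisfies (4).

For quadratic wells the argument is not perturbative. Say that $Q\in C^1(\mathbb R)$ has the *window* $(w,\gamma,\lambda)$, with $w,\gamma,\lambda>0$, if
$$Q'\ge\lambda\ \text{ on }[-w,w],\qquad Q(x)-Q(y)\ge\gamma\ \text{ whenever } y\le0\le x,\ x-y\ge w .$$

**Theorem B.** Let $c>0$, and let $Q\in W^{2,\infty}$ solve $c^2Q''=\Delta(Q-\operatorname{sgn}x)$ and have the window $(w,\gamma,\lambda)$. If $f=0$ and (G) holds with $2\delta<\gamma$, there is exactly one transition wave $R$ for which $R-Q*\nu_R$ is constant.

A wave (2) satisfying (3) has the window $(x_0,\min\{r_0,d_0x_0\},d_0)$. For monotone $g$ this gives the explicit, speed-independent threshold $\frac12\min\{r_0,d_0x_0\}$.

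The last theorem answers the question of [4] in its original setting, where $g$ need not be monotone.

**Theorem C.** Let $c\in[\frac12,1)$ and $f=0$. Let $g$ satisfy (4), and put $I=\frac12\int(g-\operatorname{sgn})$. Let $Q$ satisfy (2) and (3), with oscillation amplitude at $+\infty$ at most that at $-\infty$. There are $\delta_0,C>0$, depending only on $C_\Psi,D_0,r_0,x_0,d_0$, such that for $\delta<\delta_0$ equation (1) has a solution $R=Q-I+S$ with
$$S(0)=0,\qquad |S|\le C\delta^2\sqrt{1+|Q|},\qquad |S'|\le C\delta,\qquad |S''|\le C .$$
The corrector $S$ converges at $+\infty$. At $-\infty$ it approaches a constant plus a harmonic wave of wave number $k$. It is the only bounded corrector that vanishes at $0$, converges at $+\infty$, has $|S'|\le d_0/2$ on $[-x_0,x_0]$, and gives $\pm R>\delta$ for $\pm x>x_0$.

The amplitude condition is the entropy principle discussed in [4]. It holds whenever $\alpha\ge-\frac12$, hence on a neighbourhood of $(\alpha,\beta)=0$. For fixed $c_1$, the estimates reduce to those of [4].

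We do not compute $\varepsilon$, and we make no claim about stability.

**Sources of ideas.** Superposing bi-quadratic solutions by a shape function goes back to Flytzanis, Crowley and Celli [3]; see also [10]. Subtracting the real poles follows [6]. Section 5.1 is an elementary version of the reversible centre manifold arguments of [5, 2]. Lemma 5 is in the spirit of the sliding method [1]. Section 6 adapts the contraction of [4].

## 2. Linear theory, uniformly in the speed

In Sections 2, 3 and 5, $c\in[\frac12,1)$ and $C$ denotes absolute constants. Put
$$\Lambda(x)=(1-|x|)_+,\qquad \mathcal MF=\Lambda*F-c^2F,\qquad p(x)=\frac{1-\cos kx}{k^2}.$$
Since $(\Lambda*F)''=\Delta F$, a bounded $R$ solves (1) if and only if
$$\mathcal MR=\Lambda*\big(g(R)+f(R)\big)+\text{const}.$$
Note that $0\le p\le x^2/2$, $|p'|\le|x|$ and $|p''|\le1$.

With $\hat F(\xi)=\int Fe^{-i\xi x}dx$ we have $\hat\Lambda(\xi)=\phi(\xi^2/4)$, where
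$$\phi(t)=\frac{\sin^2\sqrt t}{t}=\prod_{n\ge1}\Big(1-\frac{t}{n^2\pi^2}\Big)^2 .$$
We have $\phi'<0$ on $[0,\pi^2)$. Also $\phi\le\frac1{20}$ on $[\pi^2,\infty)$, because the local maxima there equal $1/(1+t)$ with $t>19$.

Let $t_c=k^2/4<4$, so that $\phi(t_c)=c^2$. Define $b=-c^2/\phi'(t_c)$ and $B=4b$. Then
$$\frac1b=\sum_{n\ge1}\frac2{n^2\pi^2-t_c}=\frac{1-\sqrt{t_c}\cot\sqrt{t_c}}{t_c},\qquad\text{so}\quad 8<B<12.\tag{5}$$
Define the even function $Z$ by $\hat Z(\xi)=\chi(\xi^2/4)$, where
$$\chi(t)=\frac{\phi(t)}{\phi(t)-c^2}+\frac b{t-t_c}=1+b\,\frac{\phi[t_c,t_c,t]}{\phi[t_c,t]} .\tag{6}$$
Square brackets denote divided differences.

The denominator $\phi[t_c,t]$ does not vanish for $t\ge0$ and $c$ in the closed interval $[\frac12,1]$. Moreover $\hat\Lambda=O(|\xi|^{-2})$ on horizontal strips. By compactness there is an absolute $\eta>0$ such that $\hat Z$ is holomorphic and bounded by $C/(1+|\xi|^2)$ on $|\operatorname{Im}\xi|\le2\eta$. Shifting the contour gives
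$$|Z(x)|\le Ce^{-2\eta|x|}.$$

The function $\Pi=k^{-3}(k\Lambda-\sin k\Lambda)$ is supported in $[-1,1]$, and $\Pi''+k^2\Pi$ equals $\Lambda$ minus $c^2$ times the Dirac mass at $0$. Together with (6), this gives
$$\mathcal MF=\Pi*(F''+k^2F),\qquad \mathcal MZ=\Lambda-B\Pi.\tag{7}$$
Differentiating the second identity shows that $|Z'|\le C$. The first then shows that the kernels
$$K_+=Z-Bp'\,\mathbf 1_{x<0},\qquad K_-=Z+Bp'\,\mathbf 1_{x>0}$$
satisfy $\mathcal MK_\pm=\Lambda$. They also satisfy $|K_\pm'|\le C$.

We use the norms
$$\|F\|=\sup e^{-\eta|x|}|F(x)|\ \le\ \|F\|_\pm=\sup e^{\pm\eta x}|F(x)| .$$
The bounds on $Z$ and $p'$ give
$$\|K_\pm\|_\pm\le C,\qquad \|K_\pm*F\|_\pm\le C\|F\|_\pm .\tag{8}$$
If $\mathcal MV=\Lambda*F+\text{const}$, then $c^2V'=\Lambda'*(V-F)$ and $c^2V''=\Delta(V-F)$. Hence
$$\|V'\|+\|V''\|\le C(\|V\|+\|F\|).\tag{9}$$

**Lemma 1.**

(a) If $\|V\|<\infty$, then $\mathcal MV$ is constant if and only if $V\in\operatorname{span}\{1,p',p\}$.

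(b) For continuous $F$ with $\|F\|<\infty$, there is a unique $V=\mathcal KF$ with $\|V\|<\infty$, $\mathcal MV=\Lambda*F+\text{const}$ and $V(0)=V'(0)=V''(0)=0$. It satisfies $\|\mathcal KF\|\le C\|F\|$, and $\mathcal K1=0$.

*Proof.* (a) Sufficiency follows from (7). Conversely, subtract a constant so that $\mathcal MV=0$. By (9), $W=V''+k^2V$ has finite norm. It satisfies $\mathcal MW=0$ and $\Pi*W=0$. Therefore
$$0=Z*\mathcal MW=(\Lambda-B\Pi)*W=\Lambda*W=c^2W .$$

(b) The function $\tilde V=Z*F+B\int_0^xp'(x-y)F(y)\,dy$ has norm at most $C\|F\|$. By (7) it solves $\mathcal M\tilde V=\Lambda*F$. Subtract $\tilde V(0)+\tilde V'(0)p'+\tilde V''(0)p$ and use (9). Uniqueness follows from (a), and it gives $\mathcal K1=0$. ∎

Finally, put $H(x)=2\int_0^xZ$ and $h=H(\infty)=\chi(0)$. For $\theta\in[0,1]$ define
$$Q_\theta=H+2B(\theta-\mathbf 1_{x<0})\,p .\tag{10}$$
Then
$$K_+*(\operatorname{sgn}-1)=Q_0-h,\qquad K_-*(\operatorname{sgn}+1)=Q_1+h,\tag{11}$$
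so $\mathcal MQ_\theta=\Lambda*\operatorname{sgn}+\text{const}$. By Lemma 1(a), $Q_0$ is the function in (2).

## 3. An explicit window

**Lemma 2.** Put $\sigma=t_c/\pi^2$ and $b_*=b/(1-\sigma)$. On $[0,\pi^2]$ the function $\chi$ is nonincreasing, and
$$\chi(t)\ge\frac{b_*}{10}\Big(2-\frac t{\pi^2}\Big).$$

*Proof.* By Rolle's theorem, the derivatives of the partial products of $\phi$ have only real zeros, all at least $\pi^2$. Hence $-\phi'$ is log-concave on $[0,\pi^2)$. Jensen's inequality then gives $\phi[t_c,t]^2\ge\phi'(t_c)\phi'(t)$. Consequently
$$\chi'(t)=\frac b{(t-t_c)^2}\Big(\frac{\phi'(t_c)\phi'(t)}{\phi[t_c,t]^2}-1\Big)\le0 .$$

For the lower bound, let $0\le s<1$ and write
$$u(s)=\frac1{\phi(\pi^2s)}=1+\sum_{n\ge1}u_ns^n,\qquad u_n=(4n-2)\zeta(2n).$$
Formula (6) becomes
$$\chi(\pi^2s)=\frac b{\pi^2}\,\frac{u[\sigma,\sigma,s]}{u[\sigma,s]}.$$
It therefore suffices to prove
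$$(1-\sigma)\,u[\sigma,\sigma,s]\ge\frac{\pi^2}{10}\,(2-s)\,u[\sigma,s].\tag{12}$$

We have $u_1=\pi^2/3$, $u_2=\pi^4/15$ and $u_3=2\pi^6/189$. Thus $u_3-u_2>u_2-u_1>0$ and $2u_3>3u_2$. For $n\ge3$, the centred second difference of $(4n-2)q^n$ is zero if $q=1$ and positive if $0<q\le\frac14$. Summing over $q=1,\frac14,\frac19,\dots$ shows that $(u_n)_{n\ge1}$ is increasing and convex. By convexity $nu_{n+1}-(n+1)u_n$ is nondecreasing, so it is positive for $n\ge2$.

Now compare the coefficients of $\sigma^is^j$ in (12), with $n=i+j+1$. On the left the coefficient is $(i+1)u_{n+1}-iu_n$. In $(2-s)u[\sigma,s]$ it is $2u_n-u_{n-1}$ if $j\ge1$, and $2u_n$ if $j=0$.

- If $j\ge1$, then $(i+1)u_{n+1}-iu_n\ge u_{n+1}\ge2u_n-u_{n-1}>0$.
- If $j=0$ and $n\ge2$, then $nu_{n+1}-(n-1)u_n\ge2u_n$.
- If $n=1$, then $u_2=\frac{\pi^2}{10}\cdot2u_1$.

Since $\pi^2<10$, (12) follows. ∎

**Proposition 3.** For all $c\in[\frac12,1)$ and $\theta\in[0,1]$, the function $Q_\theta$ has the window
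$$(w,\gamma,\lambda)=\big(\tfrac14,\ 0.405,\ \tfrac1{25}\big).$$

In particular, the sign condition for the bi-quadratic potential holds for all these speeds.

*Proof.* The function $Q_\theta-H$ is nonnegative for $x\ge0$, nonpositive for $x\le0$, and nondecreasing on $[-\frac14,\frac14]$. Since $H$ is odd, it suffices to prove:

(i) $H'\ge\frac1{25}$ on $[0,\frac14]$;

(ii) $H\ge0.405$ on $[\frac14,\infty)$;

(iii) $H(y)+H(\frac14-y)\ge0.405$ for $0\le y\le\frac18$.

We use the following values of the sine and cosine integrals:
$$\operatorname{Si}(\tfrac\pi4)=0.75897\ldots,\quad \operatorname{Si}(\tfrac\pi2)=1.37076\ldots,\quad \operatorname{Si}(\tfrac{3\pi}2)=1.60837\ldots,$$
$$\operatorname{Si}(2\pi)=1.41815\ldots,\quad \operatorname{Ci}(2\pi)=-0.02256\ldots$$

Put $E=(c^2-\frac1{20})^{-1}$. By (5),
$$\frac1{b_*}=\frac2{\pi^2}\sum_{n\ge1}\frac{1-\sigma}{n^2-\sigma},$$
so $b_*$ increases with $\sigma$. It equals $3$ at $c=1$ and $\pi^2/3$ at $c=2/\pi$. According as $c\ge2/\pi$ or $c\le2/\pi$, we therefore have
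$$b_*\ge3,\ E\le2.82\qquad\text{or}\qquad b_*\ge3.289,\ E\le5 .\tag{13}$$

Write $\chi(z^2)=A(z)-N(z)$, where $A(z)=\chi(z^2)$ for $z\le\pi$ and $A(z)=b/(z^2-t_c)$ for $z\ge\pi$. By Lemma 2, $A$ is continuous, positive and nonincreasing. For $z\ge\pi$,
$$\Big(1-\frac4{\pi^2}\Big)\frac{b_*}{z^2}\le A(z)\le\frac{b_*}{z^2},\qquad 0\le N(z)\le E\,\frac{\sin^2z}{z^2}.$$
Since $N=0$ on $[0,\pi]$, it follows that
$$\int_0^\infty N\,dz\le E\big(\tfrac\pi2-\operatorname{Si}(2\pi)\big)\le0.1527E,\qquad \int_0^\infty \frac Nz\,dz\le-E\operatorname{Ci}(2\pi)\le0.0226E .\tag{14}$$

*Proof of (i).* We have $\frac\pi4H'(x)=\int_0^\infty(A-N)\cos(2zx)\,dz$. Let $0<x\le\frac14$. Lemma 2 gives
$$\int_0^\pi A\cos(2zx)\,dz\ge\frac{b_*}{10}\int_0^\pi\Big(2-\frac{z^2}{\pi^2}\Big)\cos\frac z2\,dz=\frac{b_*}{10}\Big(2+\frac{16}{\pi^2}\Big)\ge0.362\,b_* .$$
As $A$ is nonincreasing, the integral over $[\pi,\infty)$ is at least the contribution of the first negative arch of the cosine:
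$$\int_\pi^\infty A\cos(2zx)\,dz\ge2xb_*\int_{\pi/2}^{3\pi/2}\frac{\cos v}{v^2}\,dv=-2xb_*\big(\operatorname{Si}(\tfrac{3\pi}2)-\operatorname{Si}(\tfrac\pi2)\big)\ge-0.119\,b_* .$$
By (13) and (14), $\frac\pi4H'\ge0.243b_*-0.1527E\ge0.035$. This proves (i).

*Proof of (ii) and (iii).* Define
$$J(x)=\int_0^\infty\operatorname{Si}\big(\min\{2zx,\tfrac\pi2\}\big)\,(-A'(z))\,dz=\int_0^{\pi/(4x)}A(z)\,\frac{\sin 2zx}z\,dz .$$
The first expression shows that $J$ is concave and nondecreasing, with $J(0)=0$.

We have $\frac\pi2H(x)=\int_0^\infty(A-N)z^{-1}\sin(2zx)\,dz$. Also $\operatorname{Si}(v)\ge\operatorname{Si}(\frac\pi2)$ for $v\ge\frac\pi2$, since the smallest local minimum of $\operatorname{Si}$ there is $\operatorname{Si}(2\pi)$. Integration by parts and (14) give, for $x\ge0$,
$$\tfrac\pi2H(x)\ge J(x)-E\min\{0.0226,\ 0.3054\,x\}.$$
The lower bounds for $A$ yield
$$J(\tfrac14)\ge\frac{b_*}{10}\Big(2\operatorname{Si}(\tfrac\pi2)-\frac4{\pi^2}\Big)\ge0.2336\,b_*,$$
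$$J(\tfrac18)\ge\frac{b_*}{10}\Big(2\operatorname{Si}(\tfrac\pi4)-\frac{16-4\pi}{\sqrt2\,\pi^2}\Big)+\Big(1-\frac4{\pi^2}\Big)\frac{b_*}{\sqrt2}\int_\pi^{2\pi}\frac{dz}{z^3}\ge0.1431\,b_* .$$
For $x\ge\frac14$, (13) now gives $\frac\pi2H(x)\ge0.2336b_*-0.0226E\ge0.637$.

For $0\le y\le\frac18$,
$$\tfrac\pi2\big(H(y)+H(\tfrac14-y)\big)\ge J(y)+J(\tfrac14-y)-E(0.0226+0.3054\,y).$$
The right side is concave in $y$. At $y=0$ it is at least $0.637$. At $y=\frac18$ it is at least $0.2862b_*-0.0608E\ge0.637$. Since $\frac2\pi\cdot0.637>0.405$, (ii) and (iii) follow. ∎

## 4. Quadratic wells

In this section $Q$ is any function with a window $(w,\gamma,\lambda)$.

**Lemma 4.** Let $\nu$ be a probability measure on $[0,\ell]$, and let $F=Q*\nu$.

(a) If $\ell\ge w$, then $F(\ell)-F(0)\ge\gamma$.

(b) If $\ell\le w$, then
$$F'\ge\lambda\ \text{ on }[\ell-w,w],\qquad F\ge F(0)+\gamma\ \text{ on }[w,\infty),\qquad F\le F(\ell)-\gamma\ \text{ on }(-\infty,\ell-w].$$

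*Proof.* By the definition of a window, each inequality holds for $Q(\cdot-y)$ with $y\in[0,\ell]$. Integrate against $\nu$. ∎

For a transition wave $R$, let $X:[-\delta,\delta]\to[0,\ell]$ be the inverse of $R|_{[0,\ell]}$. Then $\nu_R$ is the image of $\frac12dg$ under $X$.

**Lemma 5.** Let $R_i=C_i+Q*\nu_{R_i}+V_i$, $i=1,2$, be transition waves with $\ell_i\le w$, where the $C_i$ are constants. Then
$$\lambda\|X_1-X_2\|_\infty\le2e,\qquad e:=\|V_1\circ X_1-V_2\circ X_2\|_\infty .$$

*Proof.* For $|r|\le\delta$,
$$r=C_i+\tfrac12\int Q\big(X_i(r)-X_i(s)\big)\,dg(s)+V_i(X_i(r)),$$
and all arguments of $Q$ lie in $[-w,w]$. Let $Y=X_1-X_2$ and $\bar Y=\frac12\int Y\,dg$. Subtract the two identities, first at a maximum point of $Y$ and then at a minimum point:
$$0\ge C_1-C_2+\lambda(\max Y-\bar Y)-e,\qquad 0\le C_1-C_2+\lambda(\min Y-\bar Y)+e .$$
Hence $\lambda(\max Y-\min Y)\le2e$. Since $Y(-\delta)=0$, the claim follows. ∎

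**Proof of Theorem B.** Let $\mathcal P$ be the set of probability measures on $[0,w]$. It is convex, and it is compact and metrizable in the weak topology. For $\nu\in\mathcal P$ put
$$R=Q*\nu-(Q*\nu)(0)-\delta .$$
By Lemma 4, $R$ increases strictly on $[0,w]$, from $-\delta$ to a value at least $\gamma-\delta>\delta$. Hence $\nu^*=\frac12d(g\circ R)|_{[0,w]}$ belongs to $\mathcal P$.

Weak convergence of $\nu$ implies uniform convergence of $g\circ R$ on $[0,w]$. So $\nu\mapsto\nu^*$ is continuous, and the Schauder–Tychonoff theorem gives a fixed point $\nu$.

Let $\ell\in(0,w)$ satisfy $R(\ell)=\delta$. Then $\nu$ is carried by $[0,\ell]$. Lemma 4(b) shows that $R<-\delta$ on $(-\infty,0)$ and $R>\delta$ on $(\ell,\infty)$. Therefore $g(R)=\operatorname{sgn}*\nu$ on all of $\mathbb R$. Convolving the equation for $Q$ with $\nu$ gives (1).

For uniqueness, Lemma 4(a) and $2\delta<\gamma$ force $\ell<w$ for every transition wave of the stated form. Lemma 5 with $V_i=0$ then shows that $X$ is unique, and hence so are $\nu_R$ and $R$. ∎

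## 5. Anharmonic wells: proof of Theorem A

Take $(w,\gamma,\lambda)$ from Proposition 3, and put $\mu=0.005\le\gamma-2\delta$. We decrease $\varepsilon$ finitely many times; the constants $C$ do not depend on it. The symbol $O(\varepsilon)$ denotes a $C^2$ function $V$ with $\|V\|+\|V'\|+\|V''\|\le C\varepsilon$.

### 5.1. Wave trains

Call a continuous function $U$ *free* if $\|U\|<\infty$ and $\mathcal MU=\Lambda*f(U)+\text{const}$. Free functions are $C^2$, and their translates and reflections are free. A free function with values in a single well, $U>\delta$ or $U<-\delta$, solves (1).

**Lemma 6.**

(a) There is exactly one free $U$ with prescribed $(U,U',U'')$ at a given point. For the data $(\rho,0,\kappa)$ at $0$, with $\kappa\in[0,12]$, we have $U=\rho+\kappa p+O(\varepsilon)$, and $U$ is Lipschitz in $\rho$ with respect to $\|\cdot\|$.

(b) A free function is even about each of its critical points. If it has two critical points, it is periodic.

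(c) If $U$ is free and $|U|>\delta$ on $(x_*,\infty)$, then $U$ has a critical point in $(x_*,\infty)$.

(d) Let $U$ be free with $U'(x_*)=0$. If $U(x_*)>\delta$ and $U''(x_*)\ge0$, then $U$ is periodic with minimum $U(x_*)$. If $U(x_*)<-\delta$ and $U''(x_*)\le0$, then $U$ is periodic with maximum $U(x_*)$. It is constant exactly when $U''(x_*)=0$.

*Proof.* (a) By Lemma 1, $U$ is free if and only if
$$U=U(0)+U'(0)p'+U''(0)p+\mathcal Kf(U).$$
For prescribed data the right side is a contraction in $\|\cdot\|$. The estimate follows from $\mathcal Kf(U)=\mathcal K(f(U)-f(\rho))$ and (9).

(b) The reflection of $U$ about a critical point has the same data there. Two reflections compose to a translation.

(c) Otherwise $W=|U'|>0$ on $(x_*,\infty)$. Differentiating $c^2U=\Lambda*(U-f(U))+\text{const}$ gives
$$c^2W\ge c_s^2\,\Lambda*W\qquad\text{on }(x_*+1,\infty).$$
For $L\ge1$, let $\psi(x)=\sin(\pi(x-x_*-1)/L)$ on $[x_*+1,x_*+1+L]$, and $\psi=0$ elsewhere. Within distance $1$ of this interval, $\psi$ dominates the full sine function. Hence $\Lambda*\psi\ge\hat\Lambda(\pi/L)\psi$, and
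$$c^2\int W\psi\ge c_s^2\int W\,(\Lambda*\psi)\ge c_s^2\,\hat\Lambda(\pi/L)\int W\psi .$$
For large $L$ this contradicts $c<c_s$.

(d) Constants are free, so $U''(x_*)=0$ implies that $U$ is constant, by (a). Otherwise $|U|$ increases to the right of $x_*$ until the next critical point, which exists by (c). Now apply (b). ∎

### 5.2. The fixed point

Fix $\kappa$ and $\tau$. For $\nu\in\mathcal P$ write $\int e^{iky}d\nu=ae^{ikm}$. Since $kw<1$, we can take $m\in[0,w]$ and $a\ge\cos\frac12>\frac78$, both continuous in $\nu$. We have
$$p*\nu=a\,p(\cdot-m)+\text{const},\qquad 2Ba-\kappa\ge2 .\tag{15}$$

Given $(\nu,\rho)\in\mathcal P\times\mathbb R$, let $U_+$ be the free function with data $(\rho,0,\kappa)$ at $m+\tau$. By Lemma 6(a) and $|\tau|\le\varepsilon$,
$$U_+=\rho+\kappa p(\cdot-m)+O(\varepsilon).$$
Put $G=\operatorname{sgn}*\nu$, so that $\|G\mp1\|_\pm\le C$. By (8) and the contraction principle, the equation
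$$D_+=K_+*\big(G-1+f(U_++D_+)-f(U_+)\big)\tag{16}$$
has a unique solution of finite norm $\|\cdot\|_+$, and $\|D_+\|_+\le C$. The function $R=U_++D_+$ satisfies
$$\mathcal MR=\Lambda*\big(G+f(R)\big)+\text{const}.\tag{17}$$
By (9) and (11),
$$R=R^0+O(\varepsilon),\qquad R^0:=\rho+\kappa p(\cdot-m)+Q_0*\nu-h .\tag{18}$$
By (10) and (15), $R^0=Q_\theta*\nu+\text{const}$ with $\theta=\kappa/(2Ba)\in[0,1]$. Thus Lemma 4 applies to $R^0$.

It follows that $\tilde R=R-R(0)-\delta$ has $\tilde R'\ge\lambda-C\varepsilon>0$ on $[0,w]$ and $\tilde R(w)\ge\gamma-\delta-C\varepsilon>\delta$. Define
$$\nu^*=\tfrac12\,d(g\circ\tilde R)|_{[0,w]}\in\mathcal P,\qquad \rho^*=\rho-R(0)-\delta .$$
By (18), $|\rho^*|\le C_1$ for an absolute constant $C_1$, whatever $\rho$ is.

The map $(\nu,\rho)\mapsto(\nu^*,\rho^*)$ is continuous. Indeed, along a convergent sequence of arguments, $G$ converges almost everywhere and $U_+$ converges locally uniformly. The functions $D_+$ are bounded in $\|\cdot\|_+$, and they are locally equi-Lipschitz by (9). By dominated convergence, every locally uniform subsequential limit solves the limiting equation (16). That solution is unique, so $R$ converges locally uniformly.

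The Schauder–Tychonoff theorem gives a fixed point in $\mathcal P\times[-C_1,C_1]$. At this fixed point $R(0)=-\delta$, and $R(\ell)=\delta$ for some $\ell\in(0,w)$. The measure $\nu$ is carried by $[0,\ell]$, and $G=g(R)$ on $[0,w]$.

### 5.3. The tails stay in the wells

Lemma 4(b) and (18) give $R'>0$ on $[\ell-w,w]$. For small $\varepsilon$ they also give
$$R^0\ge\delta+\tfrac34\mu\ \text{ on }[w,\infty),\qquad R^0\le-\delta-\tfrac34\mu\ \text{ on }(-\infty,\ell-w].\tag{19}$$
The error bound in (18) grows exponentially, so far from the interface we compare $R$ with wave trains instead.

*Ahead of the interface.* Since $Q_0*\nu\to h$ at $+\infty$, we have $\rho=\liminf_{x\to+\infty}R^0\ge\delta+\frac34\mu$. By Lemma 6(d), $U_+$ is periodic with minimum $\rho$.

*Behind the interface.* By the contraction principle, solve
$$D_-=K_-*\big(G+1+f(R)-f(R-D_-)\big),\qquad \|D_-\|_-\le C .$$
By (17), $U_-=R-D_-$ is free. By (9) and (11), $D_-=Q_1*\nu+h+O(\varepsilon)$. By (10) and (15), there is a constant $\rho_-$ such that
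$$R^0=\rho_--(2Ba-\kappa)\,p(\cdot-m)+(Q_1*\nu+h).$$
The last bracket tends to $0$ at $-\infty$. Hence $\rho_-=\limsup_{x\to-\infty}R^0\le-\delta-\frac34\mu$, and
$$U_-=\rho_--(2Ba-\kappa)\,p(\cdot-m)+O(\varepsilon).$$
Now $2Ba-\kappa\ge2$, and $p''>\frac12$ on $[-\frac14,\frac14]$. So $U_-$ has a critical point within $C\varepsilon$ of $m$, at which $U_-''<0$ and $U_-\le-\delta-\frac12\mu$. By Lemma 6(d), $U_-$ is periodic and nonconstant, and $U_-\le-\delta-\frac12\mu$ everywhere.

*Conclusion.* We have $|R-U_\pm|\le Ce^{\mp\eta x}$. Choose an absolute $L\ge1$ with $Ce^{-\eta L}<\frac12\mu$. Then $\pm R>\delta$ for $\pm x\ge L$. Next choose $\varepsilon$ so small that $|R-R^0|<\frac12\mu$ on $[-L,L]$.

With (19) and the monotonicity on $[\ell-w,w]$, this shows that $R<-\delta$ on $(-\infty,0)$ and $R>\delta$ on $(\ell,\infty)$. Hence $G=g(R)$ everywhere. The function $R$ is bounded, so by (17) it is a transition wave with $\nu_R=\nu$. This proves part 1.

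If $\kappa=0$, then $U_+\equiv\rho>\delta$, and $R$ is causal.

Suppose that $(\kappa,\tau)$ and $(\kappa',\tau')$, with $\kappa,\kappa'>0$, give the same wave. The wave determines $m$ and its periodic asymptote $U_+$. If $\tau\ne\tau'$, Lemma 6(b) shows that $U_+$ has a period $T\le4\varepsilon$. Then (1) gives
$$c^2\|U_+''\|_\infty\le2(1+\varepsilon)\operatorname{osc}U_+\le T^2\|U_+''\|_\infty ,$$
which is impossible for small $\varepsilon$. So $\tau=\tau'$, and then $\kappa=\kappa'$. This proves part 2.

### 5.4. Uniqueness

Let $f=0$ and let $R$ be causal. Then $\mathcal M(R-Q_0*\nu_R)$ is constant, and $R-Q_0*\nu_R$ converges at $+\infty$. By Lemma 1(a) this function is constant. Theorem B gives uniqueness.

Now let $\operatorname{Lip}f'\le\varepsilon$, and let $R$ be causal with limit $\rho$ and $\ell\le w$. Solve
$$D=K_+*\big(g(R)-1+f(R)-f(R-D)\big),\qquad\|D\|_+\le C .$$
The function $R-D$ is free and tends to $\rho>\delta$. By Lemma 6(b) and (c) it is periodic, hence equal to $\rho$. Two such waves therefore have the form $R_i=\rho_i+D_i$, where
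$$D_i=Q_0*\nu_{R_i}-h+V_i,\qquad V_i=K_+*\big(f(\rho_i+D_i)-f(\rho_i)\big)=O(\varepsilon).$$

Since $R_i(0)=-\delta$, we have $|\rho_1-\rho_2|\le\|D_1-D_2\|_+$. The two brackets defining the $V_i$ differ by at most $\varepsilon|D_1-D_2|+\varepsilon|\rho_1-\rho_2||D_2|$. Hence
$$\|V_1-V_2\|_+\le C\varepsilon\|D_1-D_2\|_+ .$$
Since $\|Q_0'\|_+=2\|K_+\|_+\le C$, we also have
$$\|D_1-D_2\|_+\le C\|X_1-X_2\|_\infty+\|V_1-V_2\|_+ .$$
It follows that $\|V_1-V_2\|_+\le C\varepsilon\|X_1-X_2\|_\infty$. Moreover $|V_i'|\le C\varepsilon$ on $[0,w]$. Lemma 5 now gives
$$\lambda\|X_1-X_2\|_\infty\le C\varepsilon\|X_1-X_2\|_\infty .$$
So $X_1=X_2$, and then $R_1=R_2$. This completes the proof of Theorem A. ∎

**Remark 7 (the bound on $\delta$).** Let $\delta>\frac3{10}$. Since $\phi(t)=1-\frac t3+\frac{2t^2}{45}-\cdots$, formula (6) gives $h\to\frac35$ as $c\to1$. Fix $c$ with $h<2\delta$. Take $f=0$, and take $g$ satisfying (G) with $g=-1$ on $(-\infty,\delta-\omega]$, where $0<\omega<\gamma$.

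As in Section 5.4, a causal transition wave would equal $Q_0*\nu_R+\text{const}$. The measure $\nu_R$ is carried by the interval on which $\delta-\omega\le R\le\delta$. By Lemma 4, this interval has length at most $\omega/\lambda$. Hence $R-\delta-Q_0(\cdot-\ell)\to0$ uniformly as $\omega\to0$, and
$$\limsup_{x\to-\infty}R\ \longrightarrow\ \delta-h>-\delta .$$
So for small $\omega$ there is no causal transition wave in the sense of Section 1.

## 6. Proof of Theorem C

Here $C$ may depend on $C_\Psi,D_0,r_0,x_0,d_0$, but not on $c$ or $\delta$. As in [4], we replace $g$ by $g(\cdot-I)$, $R$ by $R+I$, and $\delta$ by $(1+C_\Psi)\delta$. This reduces the problem to $I=0$.

**Two uniform bounds.** By (10), the amplitudes of $Q$ at $\pm\infty$ are
$$A_+=\sqrt{\alpha^2+\beta^2},\qquad A_-=\sqrt{(\alpha+2B/k^2)^2+\beta^2}.$$
Thus $A_+\le A_-$ means $\alpha\ge-B/k^2$, where $B/k^2>\frac12$. It implies $A_-\ge B/k^2$.

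By (3) and $k^2\le C(1-c^2)$ we have $k^2A_+\le C$. Since $Q_0''=2K_+'$, it follows that $|Q''|\le C$.

For $x\le0$ we can write
$$Q-H=M-2A_-\sin^2\frac{k(x-x_1)}2$$
with constants $M$ and $x_1$. Since $Q\le0$ there, $M\le\|H\|_\infty\le C$. Using the formula at $x$ and at $0$ gives
$$\Big|\sin\frac{kx}2\Big|\le\Big|\sin\frac{k(x-x_1)}2\Big|+\Big|\sin\frac{kx_1}2\Big|\le Ck\sqrt{1+|Q(x)|}.$$
Since $|p'(x)|\le\frac2k|\sin\frac{kx}2|$, we conclude that
$$|K_+|\le C\sqrt{1+|Q|}\qquad\text{on }\mathbb R.\tag{20}$$

**A local contraction.** Let $\mathcal S$ be the set of Lipschitz functions $S$ on $[-x_0,x_0]$ with $S(0)=0$ and $|S'|\le d_0/2$. It is complete in the metric $\|S_1'-S_2'\|_\infty$. Put
$$G_S=\big(g(Q+S)-\operatorname{sgn}x\big)\mathbf 1_{|x|\le x_0},\qquad \mathcal TS=K_+*G_S-(K_+*G_S)(0).$$
Since $(Q+S)'\ge d_0/2$, the bounded function $G_S$ is supported in $|x|\le2\delta/d_0$. By (4) and $|S_1(x)-S_2(x)|\le|x|\,\|S_1'-S_2'\|_\infty$,
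$$\|G_S\|_{L^1}\le C\delta,\qquad \|G_{S_1}-G_{S_2}\|_{L^1}\le C\delta\,\|S_1'-S_2'\|_\infty .$$
Because $|K_+'|\le C$ uniformly in $c$, the map $\mathcal T$ is a contraction of $\mathcal S$ for small $\delta$.

Let $S$ be its fixed point, extended to $\mathbb R$ by the formula for $\mathcal TS$. Put $G=G_S$ and $R=Q+S$. Then $|S'|\le C\delta$ on $\mathbb R$, and $c^2S''=\Delta(S-G)$ gives $|S''|\le C$.

**The global estimate.** Substituting $r=R(x)$ gives $\int GR'\,dx=\int(g-\operatorname{sgn})\,dr=0$. Hence
$$R'(0)\Big|\int G\,dx\Big|\le\int|G|\,|R'-R'(0)|\,dx\le C\delta^2 ,$$
where $R'(0)\ge d_0/2$. Also $|K_+*G-K_+\int G|\le C\delta^2$, since $K_+$ is uniformly Lipschitz. With (20) we obtain
$$|S|\le C\delta^2\sqrt{1+|Q|}.$$

For $|x|>x_0$ we have $|Q|>r_0$, so $|S|\le\frac12|Q|$ there when $\delta$ is small. Therefore $\pm R\ge r_0/2>\delta$ for $\pm x>x_0$. It follows that $G=g(R)-\operatorname{sgn}x$ on all of $\mathbb R$, and $R$ solves (1). The behaviour of $S$ at $\pm\infty$ is read off from $K_+$.

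**Uniqueness.** Let $\tilde S$ be another corrector in the stated class. Then $\mathcal M(\tilde S-K_+*G_{\tilde S})$ is constant, and $\tilde S-K_+*G_{\tilde S}$ converges at $+\infty$. Lemma 1(a) and $\tilde S(0)=0$ give $\tilde S=\mathcal T\tilde S$. Hence $\tilde S=S$. ∎
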